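\documentclass[11pt]{article}
\usepackage{times,amsmath,amssymb,enumitem}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\PR}{\mathbb{P}}
\newcommand{\I}{{\bf I}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\Pf}{\noindent{\bf Proof.} }
\newcommand{\EndPf}{\hfill$\blacksquare$\medskip}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{On the Optimality of Two-Sided $(s,S)$ Policies for Cash Balance
Problems with Quadratic Costs and Arbitrary Demand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\textit{OR/MS subject classifications:} Primary: Inventory/production:
Stochastic, Policies; Secondary: Dynamic programming/optimal control: Markov,
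Infinite state

\begin{abstract}
This paper studies the stochastic cash balance problem in which the state can be
moved up or down at a fixed cost and deviations from a target incur quadratic
costs. This is also the basic menu cost model of price adjustment. Two-sided
$(s,S)$ policies are its customary solution, but in discrete time their
optimality has been known only under restrictions on the demand, such as
symmetry and unimodality. We remove all such restrictions and prove that:
(i) for i.i.d.\ demands with any distribution and for every discount factor, a
two-sided $(s,S)$ policy is optimal; (ii) as the discount factor tends to 1, the
optimal thresholds stay bounded and, unless the demand is zero, their limit
points define average-cost optimal policies; and (iii) in continuous time, such
a policy is optimal for discounted costs whenever the demand is a L\'evy process
with finite variance.

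The proofs combine a new inequality for the maximum of a random walk of bounded
range with the convergence of optimal actions. Examples show that statement (i)
can fail if the holding cost is merely convex or if the two directions have
different fixed costs.
\end{abstract}

\section{Introduction}\label{S1}

Scarf~\cite{scarf} showed that a fixed ordering cost and a convex holding cost
lead to $(s,S)$ policies when the controller can only increase the inventory. A
few years later Miller and Orr~\cite{MO} considered a firm that pays a fixed cost
to move its cash balance in either direction. They proposed a two-sided rule: do
nothing while the balance lies between two thresholds, and otherwise return it to
a target. With a quadratic holding cost, the same problem is the basic menu cost
model of price adjustment; see Barro~\cite{Barro}. The two-sided rule is standard
in both fields, but it has lacked a counterpart of Scarf's theorem, that is, a
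proof of optimality that does not depend on the distribution of demand.

This paper gives such a proof for quadratic holding costs. The demand may take
both signs. It may be discrete, continuous, or neither, and in discrete time it
need not have finite moments.

The earlier literature falls into three groups. The first deals with discrete
time and general convex costs. Girgis~\cite{Girgis} solved the problem in which
only one direction has a fixed cost. Neave~\cite{Neave} showed that optimal
policies can be more complicated than two-sided $(s,S)$ policies when both
directions have fixed costs, and Bar-Ilan~\cite{BI} gave a counterexample in a
model of money demand. Partial descriptions of optimal policies were obtained by
Neave~\cite{Neave}, Ye and Duenyas~\cite{YD}, Chen and Simchi-Levi~\cite{CSL},
and, for average costs, Feinberg and Lewis~\cite{FL07}. These descriptions allow
proportional costs. However, they leave intervals of states in which it is not
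determined whether to adjust.

The second group deals with continuous time. For Brownian demand, two-sided
policies were proved optimal by Constantinides and Richard~\cite{CR}, Harrison et
al.~\cite{HST}, and Dai and Yao~\cite{DY}. For L\'evy processes, Lakner and
Reed~\cite{LR} gave a verification theorem and solved a model with exponentially
distributed jumps.

The third group, which is closest to this paper, deals with discrete time and
distributions that are symmetric and unimodal about zero; see Hajek et
al.~\cite{HMY} and Lipsa and Martins~\cite{LM} for tracking and estimation, and
Auclert et al.~\cite{ARRS} for menu costs. In that case the value function is
even and is monotone in the distance from the target. This argument does not
cover even normal demand with a nonzero mean, which corresponds to trend
inflation. It cannot be extended to all distributions, because the value function
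may have several separated minima (Example~\ref{ex2}). In related economic models
with drift, the two-sided form is usually assumed or checked numerically; see,
e.g., Caballero and Engel~\cite{CE} and Elsby and Michaels~\cite{EM}. To the best
of our knowledge, the question for quadratic costs and general demand has
remained open.

One of our limiting steps follows Feinberg and Lewis~\cite{FL18}, who treated the one-sided
problem with an arbitrary demand distribution. They found the structure of
optimal policies in approximating problems, kept the thresholds in a compact set,
and used weak continuity of the transition probabilities to show that limits of
optimal actions are optimal. We use this idea to pass from discounted to average
costs, and a similar argument to pass from demands with densities
to arbitrary demands. We also reach
continuous time through approximating problems. In \cite{FL18} the approximating
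problems are solved by $K$-convexity, which does not yield two-sided policies.
Its role is played here by a new inequality for random walks,
Theorem~\ref{t:range}.

Several other ingredients are classical. Problems in which the state can be reset
to any level were used by Zheng~\cite{Zheng}. Lemma~\ref{l:F}(i) is a form of
Siegmund's duality~\cite{Sieg}. The last step in the proof of
Theorem~\ref{t:range} adapts the usual proof that renewal functions are
subadditive. Formula~\eqref{e:record} is the prevailing-charge representation
from the theory of Gittins indices; see Weber~\cite{Weber} and Bank and
El~Karoui~\cite{BEK}.

Section~\ref{S2} defines the model and reduces it to optimal stopping.
Section~\ref{S3} proves the inequality for random walks. Section~\ref{S4} shows
that the continuation set of the stopping problem is an interval
(Theorem~\ref{t:stop}). Section~\ref{S5} contains the main results,
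Theorems~\ref{t:main} and \ref{t:levy}, and the counterexamples.

\section{Definition of the Cash Balance Problem}\label{S2}

The state and action spaces are both $\R$. At time $t=0,1,\ldots$ the controller
observes the balance $x_t$ and changes it by an amount $a_t$. Then
\[
x_{t+1}=x_t+a_t-D_{t+1},
\]
where $D,D_1,D_2,\ldots$ are i.i.d.\ real random variables. The one-step cost is
\[
c(x,a)=K\,\I\{a\ne0\}+(x+a)^2,\qquad K>0,
\]
where $\I$ is the indicator function. If $\E D^2<\infty$, a holding cost
$h\E(x+a-D-\bar x)^2$ with $h>0$ reduces to this form after a shift of the state,
a scaling, and the removal of a constant. Policies may be randomized and may
depend on the history. For a policy $\pi$ and a discount factor $\alpha\in(0,1)$,
let
\[
v^\pi_\alpha(x)=\E^\pi_x\sum_{t=0}^\infty\alpha^tc(x_t,a_t),\qquad
w^\pi(x)=\limsup_{n\to\infty}\frac1n\E^\pi_x\sum_{t=0}^{n-1}c(x_t,a_t),
\]
and let $v_\alpha=\inf_\pi v^\pi_\alpha$. A policy is optimal for one of these
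criteria if it minimizes that criterion for all initial states.

\begin{defn}
Let $s<y<S$. The $(s,y,S)$ policy chooses $a=0$ if $x\in(s,S)$ and $a=y-x$
otherwise. Such policies are called two-sided $(s,S)$ policies.
\end{defn}

The function $c$ is $\mathbb K$-inf-compact and the transition probability is
weakly continuous. Hence, by \cite[Theorem 2]{FKZ} or \cite[Section 3]{FL18},
\begin{equation}\label{e:dcoe}
v_\alpha(x)=\min_{a\in\R}\{c(x,a)+\alpha\E v_\alpha(x+a-D)\},
\end{equation}
and a stationary policy is optimal if and only if it attains the minimum at every
state. We have $0\le v_\alpha\le K/(1-\alpha)$. The right side of \eqref{e:dcoe}
is a contraction in the supremum norm, so $v_\alpha$ is the only bounded Borel
solution.

For $\lambda\ge0$ consider the equations
\begin{equation}\label{e:W}
W_\lambda(x)=\max\{\Psi_\lambda(x),0\},\qquad
\Psi_\lambda(x)=\lambda-x^2+\alpha\E W_\lambda(x-D).
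\end{equation}
They define a monotone contraction that preserves continuity. Thus there is a
unique bounded Borel solution $W_\lambda$, the functions $W_\lambda$ and
$\Psi_\lambda$ are continuous, and
\begin{equation}\label{e:bounds}
\lambda-x^2\le\Psi_\lambda(x)\le\lambda/(1-\alpha)-x^2 .
\end{equation}
Let $\zeta_0=0$ and $\zeta_n=-(D_1+\cdots+D_n)$. Equations \eqref{e:W} are the
optimality equations of the stopping problem
\begin{equation}\label{e:stop}
W_\lambda(x)=\sup_\tau\E\sum_{n<\tau}\alpha^n\big(\lambda-(x+\zeta_n)^2\big),
\end{equation}
and it is optimal to stop when $\Psi_\lambda(x+\zeta_n)\le0$ for the first time.

\begin{lem}\label{l:cont}
The following statements hold:
\begin{enumerate}[label=(\roman*)]
\item if $\lambda<\lambda'$, then
$\lambda'-\lambda\le\Psi_{\lambda'}-\Psi_\lambda\le(\lambda'-\lambda)/(1-\alpha)$;
\item if $D^{(j)}\to D$ in distribution, then the corresponding functions
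$\Psi^{(j)}_\lambda$ converge to $\Psi_\lambda$ uniformly.
\end{enumerate}
\end{lem}
\Pf Monotonicity and contraction give
$0\le W_{\lambda'}-W_\lambda\le(\lambda'-\lambda)/(1-\alpha)$, which implies (i).
Equations \eqref{e:W} also give
\[
(1-\alpha)\sup_x|\Psi^{(j)}_\lambda(x)-\Psi_\lambda(x)|\le
\sup_x|\E W_\lambda(x-D^{(j)})-\E W_\lambda(x-D)|.
\]
The right side tends to 0 because $W_\lambda$ is continuous and has compact
support. \EndPf

\begin{prop}\label{p:red}
There is a unique $\lambda>0$ with $\max_x\Psi_\lambda(x)=K$. It increases with
$K$ and satisfies $\lambda\le K$. For this $\lambda$,
\[
v_\alpha=\lambda/(1-\alpha)-W_\lambda .
\]
The action $a=0$ is optimal at $x$ if and only if $\Psi_\lambda(x)\ge0$. An
action $a\ne0$ is optimal at $x$ if and only if $\Psi_\lambda(x)\le0$ and
$\Psi_\lambda(x+a)=K$.
\end{prop}
\Pf The claims about $\lambda$ follow from Lemma~\ref{l:cont}(i) and
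\eqref{e:bounds}. For $v=\lambda/(1-\alpha)-W_\lambda$,
\[
c(x,a)+\alpha\E v(x+a-D)=\lambda/(1-\alpha)+K\I\{a\ne0\}-\Psi_\lambda(x+a).
\]
The minimum of this expression over $a$ is
$\lambda/(1-\alpha)-\max\{\Psi_\lambda(x),0\}=v(x)$. So $v=v_\alpha$, and the
minimizers are as stated. \EndPf

The problem is therefore to prove that $\{x:\Psi_\lambda(x)>0\}$ is an interval.

\section{An Inequality for Random Walks of Bounded Range}\label{S3}

In this section the distribution of $D$ is arbitrary and $\xi:=-D$. Define the
maximum, the depth, and the range of the walk by
\[
M_n=\max_{0\le j\le n}\zeta_j,\qquad m_n=-\min_{0\le j\le n}\zeta_j,\qquad
R_n=M_n+m_n .
\]
For a sequence of random variables $\Phi=(\Phi_n)$ and $L\ge0$, write
\[
\br{\Phi}_L:=\sum_{n=0}^\infty\alpha^n\E\big[\Phi_n\,\I\{R_n\le L\}\big].
\]
Let $N(L):=\br{1}_L$, so that $1\le N(L)\le1/(1-\alpha)$, and let
\[
J(L):=\br{L-R}_L=\int_0^LN(\ell)\,d\ell,\qquad
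F_L(t):=\frac{\br{\I\{M\le t\}}_L}{N(L)},\quad t\in\R .
\]
Then $F_L$ is a distribution function concentrated on $[0,L]$. Its mean is
$\mu(L):=\br{M}_L/N(L)$. For $L>0$ define
\begin{equation}\label{e:z}
z(L):=\frac{\br{(L-R)\,(M+(L-R)/2)}_L}{J(L)}
=\frac1{J(L)}\int_0^L\br{L-\ell+M}_\ell\,d\ell ,
\end{equation}
and set $z(0):=0$. We use the convention $\alpha^\infty=0$.

\begin{lem}\label{l:F}
For each $L\ge0$ the following statements hold:
\begin{enumerate}[label=(\roman*)]
\item there is a constant $\theta$ such that $F_L(t)=\theta+\alpha\E F_L(t-\xi)$
for all $t\in[0,L]$;
\item if $\tau$ is the first exit time of $\zeta$ from $[0,L]$, then the measure
$\sum_n\alpha^n\PR(\zeta_n\in\cdot\,,\,n<\tau)$ is a positive multiple of $dF_L$;
\item if $\rho$ is a stopping time and $\zeta_\rho=M_\rho$ on $\{\rho<\infty\}$,
then
\[
\sum_{n=0}^\infty\alpha^n\PR(\rho\le n,\ R_n\le L)
=N(L)\,\E\big[\alpha^\rho F_L(L-R_\rho)\big].
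\]
\end{enumerate}
\end{lem}
\Pf Split a path into its first step $\xi$ and the remaining path, whose maximum,
depth, and range are $M'$, $m'$, and $R'$. Then $M=\max\{0,\xi+M'\}$ and
$R=\max\{R',\xi+M',m'-\xi\}$. Hence, for $t\in[0,L]$,
\[
\{M\le t,\,R\le L\}=\{R'\le L,\ \xi+M'\le t\}\setminus\{R'\le L,\ m'-\xi>L\}.
\]
The removed event does not depend on $t$. It is contained in the first event,
because on it $\xi+M'<R'-L\le0$. Summing over the length of the path gives (i).

By (i), the measure $dF_L$ agrees on $(0,L]$ with $\alpha$ times its convolution
with the law of $\xi$. So $dF_L$ is the sum of a multiple of the unit mass at $0$
and the restriction to $[0,L]$ of $\alpha$ times this convolution. Iterating this
equality gives (ii).

For (iii), let $M'_j$ and $R'_j$ be the maximum and the range of the walk
restarted at $\rho$. Since $\zeta_\rho=M_\rho$, we have
$R_{\rho+j}=\max\{R_\rho+M'_j,R'_j\}$. The strong Markov property gives the
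result. \EndPf

\begin{thm}\label{t:range}
For every distribution of $D$ and every $L>0$, $\ \mu(L)\le z(L)$.
\end{thm}
\Pf For $\ell\ge0$ let $\sigma_\ell:=\inf\{n:R_n>\ell\}$. Set $U_\ell=1$ if
$\sigma_\ell<\infty$ and the step at time $\sigma_\ell$ produces a new maximum,
and set $U_\ell=0$ otherwise. A step that enlarges the range increases exactly
one of $M$ and $m$. Therefore $M_n=\int_0^{R_n}U_\ell\,d\ell$. For
$0\le\ell\le L$ define
\[
A_L(\ell):=\frac{\br{U_\ell\,\I\{R>\ell\}}_L}{N(L)},\qquad
p(\ell):=1-\E\big[\alpha^{\sigma_\ell}(1-U_\ell)\big].
\]
Then $\mu(L)=\int_0^LA_L(\ell)\,d\ell$.

\emph{Step 1.} We show that
\begin{equation}\label{e:A}
A_L(\ell)=p(\ell)-\theta_LN(\ell),\qquad\text{where }\theta_L:=p(L)/N(L).
\end{equation}
The process $Y_n:=\zeta_n+m_n$ satisfies $Y_0=0$ and
$Y_{n+1}=\max\{Y_n-D_{n+1},0\}$. Since $F_L=1$ on $[L,\infty)$, we have
$F_L(L-Y_{n+1})=F_L(L-Y_n+D_{n+1})$. Also $0\le Y_n\le R_n\le L$ for
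$n<\sigma_\ell$. By Lemma~\ref{l:F}(i), the process
$\alpha^nF_L(L-Y_n)+\theta\sum_{j<n}\alpha^j$ stopped at $\sigma_\ell$ is a
bounded martingale. Thus
\[
1=\theta N(\ell)+\E\big[\alpha^{\sigma_\ell}F_L(L-Y_{\sigma_\ell})\big].
\]
On $\{\sigma_\ell<\infty\}$ we have $Y_{\sigma_\ell}=0$ if $U_\ell=0$, and
$Y_{\sigma_\ell}=R_{\sigma_\ell}$ if $U_\ell=1$. Apply Lemma~\ref{l:F}(iii) to
the stopping time that equals $\sigma_\ell$ if $U_\ell=1$ and is infinite
otherwise. It shows that the last expectation is $1-p(\ell)+A_L(\ell)$. Hence
$A_L(\ell)=p(\ell)-\theta N(\ell)$. Since $A_L(L)=0$, we get $\theta=\theta_L$.

\emph{Step 2.} We show that
\begin{equation}\label{e:ident}
J(L)\big(z(L)-\mu(L)\big)=\int_0^LN(k)\int_k^L\big(1-2A_L(\ell)\big)\,d\ell\,dk .
\end{equation}
Let $P(L):=\int_0^Lp(\ell)\,d\ell$. Integrating \eqref{e:A} gives
$\mu(L)=P(L)-\theta_LJ(L)$. This holds for every $L$, so
$\br{M}_\ell=N(\ell)P(\ell)-p(\ell)J(\ell)$ for every $\ell$. Substitute this in
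\eqref{e:z} and integrate by parts, using $J'=N$ and $P'=p$ almost everywhere:
\[
J(L)z(L)=\int_0^LJ(\ell)\,d\ell+J(L)P(L)-2\int_0^LJ(\ell)p(\ell)\,d\ell .
\]
Subtract $J(L)\mu(L)=J(L)P(L)-\theta_LJ(L)^2$ and use
$J(L)^2=2\int_0^LJ(\ell)N(\ell)\,d\ell$. In view of \eqref{e:A},
\[
J(L)\big(z(L)-\mu(L)\big)=\int_0^LJ(\ell)\big(1-2A_L(\ell)\big)\,d\ell .
\]
Fubini's theorem gives \eqref{e:ident}.

\emph{Step 3.} We show that the inner integral in \eqref{e:ident} is nonnegative
for each $k\in[0,L]$. Let
\[
Z_n:=\int_k^{\max\{R_n,k\}}U_\ell\,d\ell
\]
be the part of the maximum gained after the range has reached $k$. This sequence
is adapted and nondecreasing, $Z_n\le M_n$, and $Z_n\le\max\{R_n-k,0\}$.
Moreover,
\[
\br{Z}_L=N(L)\int_k^LA_L(\ell)\,d\ell .
\]
Fix $t\in[0,L-k]$ and let $\rho:=\inf\{n:Z_n>t\}$. If $\rho<\infty$, then
$\zeta_\rho=M_\rho$ and $R_\rho>k+t$. By Lemma~\ref{l:F}(iii) and the inequality
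$Z\le M$,
\[
\br{\I\{Z>t\}}_L\le N(L)F_L(L-k-t)\le\br{\I\{Z\le L-k-t\}}_L .
\]
Integration over $t\in[0,L-k]$ gives $\br{Z}_L\le\br{L-k-Z}_L$. This means that
$2\int_k^LA_L(\ell)\,d\ell\le L-k$. \EndPf

The inequality cannot be improved in general: if $\xi=L$ almost surely, then
$z(L)=L/2$ and $\mu(L)=\alpha L/(1+\alpha)$, which tends to $L/2$ as
$\alpha\uparrow1$.

\begin{cor}\label{c:nest}
The functions $z(L)$ and $L-z(L)$ are continuous and nondecreasing on
$[0,\infty)$, and both are at least $(1-\alpha)L/2$.
\end{cor}
\Pf The term with $n=0$ in the first numerator in \eqref{e:z} is $L^2/2$, and
$J(L)\le L/(1-\alpha)$. So $z(L)\ge(1-\alpha)L/2$. Clearly $z(L)\le L$. By
\eqref{e:z}, the function $z$ is locally Lipschitz on $(0,\infty)$, and
$(Jz)'=J+N\mu$ almost everywhere. By Theorem~\ref{t:range},
\[
z'=1-N(z-\mu)/J\le1\quad\text{almost everywhere}.
\]
Thus $L-z(L)$ is nondecreasing. Replacing $D$ by $-D$ interchanges $M$ and $m$.
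Since $M+m+(L-R)=L$, it also interchanges $z(L)$ and $L-z(L)$. The remaining
claims follow. \EndPf

\section{Optimal Stopping with Quadratic Rewards}\label{S4}

By Corollary~\ref{c:nest}, the intervals
\[
I_L:=[-z(L),\,L-z(L)],\qquad L\ge0,
\]
grow continuously from $\{0\}$ and cover $\R$. In particular, each $x\in\R$ is an
endpoint of $I_{\ell(x)}$, where $\ell(x):=\min\{L:x\in I_L\}$. Define
\[
g(L):=\int(t-z(L))^2\,dF_L(t),\qquad
V_L(x):=\E\sum_{n<\tau}\alpha^n\big(g(L)-(x+\zeta_n)^2\big),
\]
where $\tau:=\inf\{n\ge0:x+\zeta_n\notin I_L\}$. The function $V_L$ is bounded and
vanishes outside $I_L$. We shall see that it solves the stopping problem with
$\lambda=g(L)$.

\begin{lem}\label{l:ends}
The function $V_L$ vanishes at both endpoints of $I_L$.
\end{lem}
\Pf The case $L=0$ is trivial. Let $L>0$ and write $z=z(L)$. By
Lemma~\ref{l:F}(ii), $V_L(-z)$ is a multiple of $\br{g(L)-(M-z)^2}_L$, which is
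zero. By the same statement applied to $-\zeta$, the value $V_L(L-z)$ is a
multiple of $\br{g(L)-(L-m-z)^2}_L$. Since $L-m=M+(L-R)$,
\[
\br{(L-m-z)^2-(M-z)^2}_L=2\br{(L-R)\,(M+(L-R)/2-z)}_L=0
\]
by \eqref{e:z}. \EndPf

\begin{lem}\label{l:g}
If $D$ has a bounded density, then $g$ is continuous and nondecreasing on
$[0,\infty)$, $g(0)=0$, and $g(L)\to\infty$ as $L\to\infty$.
\end{lem}
\Pf We have $(1-\alpha)z(L)^2\le g(L)\le L^2$, where the lower bound comes from
the term with $n=0$. For $n\ge1$ the variable $R_n$ has no atoms, so $g$ is
continuous. It remains to show that the lower right Dini derivative of $g$ is
nonnegative at each $L>0$.

Let $L'>L$ and $x:=-z(L')$, and let $\tau$ be the first exit time of $\zeta$ from
$[0,L]$. Put $b:=\E\sum_{n<\tau}\alpha^n\ge1$. Since $[x,x+L]\subseteq I_{L'}$,
Lemma~\ref{l:ends}, the strong Markov property, and Lemma~\ref{l:F}(ii) give
\[
0=V_{L'}(x)=b\Big(g(L')-\int(t-z(L'))^2\,dF_L(t)\Big)
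+\E\big[\alpha^\tau V_{L'}(x+\zeta_\tau)\big].
\]
The integral is at least $g(L)$, because $z(L')\ge z(L)\ge\mu(L)$. In the last
term only the event $\{L<\zeta_\tau\le L'\}$ contributes. If $C$ bounds the
density of $D$, it also bounds the density of $\zeta_n$ for $n\ge1$. Therefore
\begin{equation}\label{e:dini}
b\big(g(L')-g(L)\big)\ge-\frac{C(L'-L)}{1-\alpha}\,
\sup_{L<t\le L'}\big|V_{L'}(t-z(L'))\big|.
\end{equation}
Let $L'\downarrow L$ along a sequence, with arbitrary $t\in(L,L']$. The walk
started at $t-z(L')$ is in $I_{L'}$ at time $n$ if and only if
$\zeta_n\in[-t,L'-t]$. For $n\ge1$ the indicator of this event converges almost
surely to $\I\{\zeta_n\in[-L,0]\}$, and for $n=0$ both indicators equal 1. By
dominated convergence, $V_{L'}(t-z(L'))\to V_L(L-z(L))=0$. Hence the right side
of \eqref{e:dini} is $o(L'-L)$. \EndPf

\begin{thm}\label{t:stop}
For every distribution of $D$, every $\alpha\in(0,1)$, and every $\lambda>0$, the
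set $\{x:\Psi_\lambda(x)>0\}$ is a bounded open interval containing $0$.
\end{thm}
\Pf We first show that for each $\lambda>0$ there is a compact interval $I$ such
that
\begin{equation}\label{e:sign}
0\in I,\qquad\Psi_\lambda\ge0\ \text{ on }I,\qquad
\Psi_\lambda\le0\ \text{ outside }I.
\end{equation}

Suppose that $D$ has a bounded density. Fix $x\in\R$, and let $X_n:=x+\zeta_n$
and $\Lambda_n:=\max_{j\le n}\ell(X_j)$. The points $X_0,\ldots,X_n$ lie in $I_L$
if and only if $\Lambda_n\le L$. Let $\rho_0:=0$, and let $\rho_1,\rho_2,\ldots$
be the successive times at which $\Lambda$ strictly increases. If
$\rho_i<\infty$, then $X_{\rho_i}$ is an endpoint of $I_{\Lambda_{\rho_i}}$, and
$\rho_{i+1}$ is the next exit time from this interval. By Lemma~\ref{l:ends}, the
sum
\[
\sum_{\rho_i\le n<\rho_{i+1}}\alpha^n\big(g(\Lambda_n)-X_n^2\big)
\]
has conditional mean zero given the history up to $\rho_i$. Add these sums over
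all $i$ with $\Lambda_{\rho_i}\le L$; the terms involved are bounded by a
constant times $\alpha^n$. It follows that $X_n^2$ can be replaced by
$g(\Lambda_n)$ in the definition of $V_L$. Since $g$ is nondecreasing,
\begin{equation}\label{e:record}
V_L(x)=\sum_{n=0}^\infty\alpha^n\E\max\{g(L)-g(\Lambda_n),0\}.
\end{equation}
Thus $V_L$ is nonnegative and is nondecreasing in $L$.

By Lemma~\ref{l:g}, we can choose $L$ with $g(L)=\lambda$. For $x\in I_L$,
\[
\lambda-x^2+\alpha\E V_L(x-D)=V_L(x)\ge0 .
\]
For $x\notin I_L$, the number $L':=\ell(x)$ exceeds $L$, and
\[
\lambda-x^2+\alpha\E V_L(x-D)\le g(L')-x^2+\alpha\E V_{L'}(x-D)=V_{L'}(x)=0 .
\]
So $V_L$ solves \eqref{e:W}. Hence $V_L=W_\lambda$, and \eqref{e:sign} holds with
$I=I_L$.

Now let $D$ be arbitrary. Put $D^{(j)}:=D+\eta/j$, where $\eta$ is an independent
standard normal variable. These demands have bounded densities. By
\eqref{e:bounds}, the corresponding intervals $[s_j,S_j]$ lie in a fixed compact
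set, so along a subsequence $(s_j,S_j)\to(s,S)$. Lemma~\ref{l:cont}(ii) gives
\eqref{e:sign} with $I=[s,S]$.

Finally, denote by $I^\lambda$ an interval satisfying \eqref{e:sign}. If
$x\in I^{\lambda'}$ for some $\lambda'<\lambda$, then $\Psi_\lambda(x)>0$ by
Lemma~\ref{l:cont}(i). Conversely, if $\Psi_\lambda(x)>0$, then
$\Psi_{\lambda'}(x)>0$ for some $\lambda'\in(0,\lambda)$, and so
$x\in I^{\lambda'}$. Therefore
$\{\Psi_\lambda>0\}=\bigcup_{0<\lambda'<\lambda}I^{\lambda'}$ is a union of
intervals containing $0$. It is open by continuity and bounded by
\eqref{e:bounds}. \EndPf

\section{Optimality of Two-Sided $(s,S)$ Policies}\label{S5}

We can now prove the main result of the paper.

\begin{thm}\label{t:main}
Let $K>0$, and let $D$ have an arbitrary distribution. The following statements
hold for the cash balance problem.
\begin{enumerate}[label=(\roman*)]
\item For $\alpha\in(0,1)$, take $\lambda$ from Proposition~\ref{p:red}, let
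$(s_\alpha,S_\alpha):=\{x:\Psi_\lambda(x)>0\}$, and let $y_\alpha$ maximize
$\Psi_\lambda$. Then the $(s_\alpha,y_\alpha,S_\alpha)$ policy is optimal for the
discount factor $\alpha$. The interval $(s_\alpha,S_\alpha)$ contains $0$, lies
in $[-\sqrt{2K},\sqrt{2K}]$, and does not shrink when $K$ increases.
\item Let $\PR(D\ne0)>0$ and $\alpha_n\uparrow1$. The sequence
$(s_{\alpha_n},y_{\alpha_n},S_{\alpha_n})$ is bounded. Each of its limit points
$(s,y,S)$ satisfies $s<y<S$, and the $(s,y,S)$ policy is average-cost optimal.
This policy attains the minimum in the optimality equation
\begin{equation}\label{e:acoe}
w+u(x)=\min_{a\in\R}\{c(x,a)+\E u(x+a-D)\},
\end{equation}
where $w$ is the optimal average cost and $u$ is bounded and continuous.
\end{enumerate}
\end{thm}
\Pf Statement (i) follows from Proposition~\ref{p:red}, Theorem~\ref{t:stop}, and
Lemma~\ref{l:cont}(i). For the bound on the interval, note that $\lambda\le K$
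and $W_\lambda\le K$, so $\Psi_\lambda(x)\le2K-x^2$.

To prove (ii), pass to a subsequence along which the thresholds converge to
$(s,y,S)$. Denote by $\lambda_n$, $W_n$, and $\Psi_n$ the objects from
Proposition~\ref{p:red} for the discount factor $\alpha_n$. Let $B:=\sqrt{2K}$
and $T:=\E\sigma_{2B}$. The number $T$ is finite because $\PR(D\ne0)>0$. The
optimal stopping time in \eqref{e:stop} for the initial state $x$ is at most
$\sigma_{2B}$, and before this time $|x+\zeta_j|\le B$. Using the same stopping
time for another initial state $x'$ gives
\[
W_n(x)-W_n(x')\le T\big(2B|x-x'|+|x-x'|^2\big).
\]
Thus the functions $W_n$ are equicontinuous. They take values in $[0,K]$ and
vanish outside $[-B,B]$. Along a further subsequence, $\lambda_n\to w$ and
$W_n\to W$ uniformly. Then $\Psi_n$ converges uniformly to the continuous
function $\Psi(x):=w-x^2+\E W(x-D)$.

In the limit, $W=\max\{\Psi,0\}$ and $\Psi(y)=\max_x\Psi(x)=K$. Also $\Psi\ge0$
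on $[s,S]$ and $\Psi\le0$ outside $(s,S)$. In particular, $s<y<S$. For $u:=K-W$,
\[
c(x,a)+\E u(x+a-D)=w+K+K\I\{a\ne0\}-\Psi(x+a).
\]
Hence \eqref{e:acoe} holds, and the $(s,y,S)$ policy attains the minimum. Since
$u$ is bounded, iterating \eqref{e:acoe} shows that $w^\pi(x)\ge w$ for all $\pi$
and $x$, with equality for this policy. \EndPf

If $D=0$ almost surely, the average-cost problem is trivial: one adjustment to
$0$ gives zero average cost.

We turn to continuous time. Let $(\zeta_t)_{t\ge0}$ be a L\'evy process with
$\zeta_0=0$, and let $r>0$ be the discount rate. A policy consists of stopping
times $\tau_1\le\tau_2\le\cdots$ tending to infinity and amounts $a_i$ that are
measurable with respect to the history at $\tau_i$. The balance is
$x_t=x+\zeta_t+\sum_{i:\tau_i\le t}a_i$, and the cost is
\[
\E\Big[\int_0^\infty e^{-rt}x_t^2\,dt+K\sum_ie^{-r\tau_i}\Big].
\]
The $(s,y,S)$ policy moves the balance to $y$ whenever it is outside $(s,S)$.

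\begin{thm}\label{t:levy}
If $\E\zeta_1^2<\infty$, then for all $K>0$ and $r>0$ some $(s,y,S)$ policy is
optimal for all initial states.
\end{thm}
\Pf For $\lambda\ge0$ consider
\[
W(x):=\sup_\tau\E\int_0^\tau e^{-rt}\big(\lambda-(x+\zeta_t)^2\big)\,dt
\in[0,\lambda/r].
\]
This is a supremum of quadratic polynomials in $x$ with uniformly bounded
coefficients, so $W$ is continuous.

The support of $W$ is compact. Indeed, take a smooth function $\varphi$ with
values in $[0,\lambda/r]$ that equals $\lambda/r$ on $[-B,B]$ and vanishes
outside $[-B-1,B+1]$, and whose first two derivatives are bounded independently
of $B$. Let $\mathcal L$ be the generator of $\zeta$. Then
$\mathcal L\varphi\le0$ on $[-B,B]$, and $\mathcal L\varphi$ is bounded uniformly
in $B$. For large $B$ we thus have
$r\varphi(x)-\mathcal L\varphi(x)\ge\lambda-x^2$ for all $x$. Dynkin's formula
gives $W\le\varphi$.

The number $\max_xW(x)$ is continuous in $\lambda$, is zero at $\lambda=0$, and
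tends to infinity with $\lambda$. Choose $\lambda$ and $y$ such that
$W(y)=\max_xW(x)=K$.

Let $W^{(j)}$ be the supremum over stopping times that are multiples of
$\Delta=2^{-j}$. This is a stopping problem for the random walk
$(\zeta_{n\Delta})$ with the discount factor $e^{-r\Delta}$ and the one-step
reward
\[
\E\int_0^\Delta e^{-rt}\big(\lambda-(x+\zeta_t)^2\big)\,dt
=c_j\big(\lambda_j-(x-b_j)^2\big)
\]
for some constants $c_j>0$, $\lambda_j$, and $b_j$. By Theorem~\ref{t:stop}, the
set $\{W^{(j)}>0\}$ is an interval; it is empty if $\lambda_j\le0$. Rounding
stopping times upward and using dominated convergence shows that
$W^{(j)}\uparrow W$. Therefore $\{W>0\}$ is an increasing union of intervals. So
it is a bounded open interval $(s,S)$, and it contains $y$.

By the theory of optimal stopping with a continuous value function
\cite[Section 2]{PS}, the process
\[
e^{-rt}W(x+\zeta_t)+\int_0^te^{-rt'}\big(\lambda-(x+\zeta_{t'})^2\big)\,dt'
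\]
is a uniformly integrable supermartingale, and it is a martingale until
$x+\zeta_t$ leaves $(s,S)$. Apply this between the successive adjustments of a
policy with a finite cost. Each adjustment increases $W$ by at most $K$. Since
$W$ is bounded and $\tau_i\to\infty$,
\[
W(x)\ge\E\Big[\int_0^\infty e^{-rt}(\lambda-x_t^2)\,dt-K\sum_ie^{-r\tau_i}\Big].
\]
Thus every policy costs at least $\lambda/r-W(x)$. Under the $(s,y,S)$ policy the
times between adjustments are i.i.d.\ and positive, so $\tau_i\to\infty$. Each of
its adjustments increases $W$ from $0$ to $K$, and hence equality holds. \EndPf

The next two examples show that Theorem~\ref{t:main}(i) depends on the form of
the holding cost and on the equality of the fixed costs in the two directions.

\begin{exa}\label{ex1}\rm
Replace $x^2$ by the convex function $\max\{x,-6x\}$. The reduction in
Section~\ref{S2} remains valid. Let $D=1$, $\alpha=1/2$, and $K=3/4$. Solving
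\eqref{e:W} from left to right with $\lambda=3/4$ gives
$\Psi_\lambda(x)=3/4+6x$ for $x\le0$,
\[
\Psi_\lambda(x)=3/4-x+\tfrac12\max\{6x-21/4,0\},\qquad0\le x\le1,
\]
and $\Psi_\lambda(x)\le1/8$ for $x>1$. So $\max_x\Psi_\lambda(x)=K$. We have
$\Psi_\lambda(0)=3/4$, $\Psi_\lambda(7/8)=-1/8$, and $\Psi_\lambda(1)=1/8$. Doing
nothing is the only optimal action at $0$ and at $1$, and it is not optimal at
$7/8$. Hence no two-sided $(s,S)$ policy is optimal. By Lemma~\ref{l:cont}, the
same holds for normal demand with mean $1$ and a small variance.
\end{exa}

\begin{exa}\label{ex2}\rm
Keep the quadratic cost, and let $D=1$, $\alpha=1/2$, and $K=2/3$. For
$\lambda=2/3$,
\begin{equation}\label{e:ex2}
\Psi_\lambda(x)=2/3-x^2+\tfrac12\max\{2/3-(x-1)^2,0\},\qquad x\le1,
\end{equation}
and $\Psi_\lambda(x)<0$ for $x>1$. The maximum value $K$ is attained at $0$ and
at $1/3$, while $\Psi_\lambda(1/6)=2/3-1/36$. So $v_\alpha$ has two separated
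minima.

Now reduce the fixed cost of decreasing the balance to $1/100$. The optimality
equation is then solved by the bounded function $4/3-W$, where
\[
W(x)=\max\Big\{0,\ \Psi(x),\ \sup_{x'<x}\Psi(x')-\tfrac1{100}\Big\},\qquad
\Psi(x)=\tfrac23-x^2+\tfrac12W(x-1).
\]
The function $\Psi$ is still given by \eqref{e:ex2} for $x\le1$ and is negative
for $x>1$. Doing nothing is the only optimal action at $0$ and at $1/3$. At $1/6$
it is strictly better to move to $0$. Again no two-sided $(s,S)$ policy is
optimal.
\end{exa}

\begin{rem}\rm
Menu cost models often allow a free adjustment with probability $q\in(0,1)$ in
each period, independently of the past and of the demand. Replace $\alpha$ by
$\alpha(1-q)$ in \eqref{e:W}, and choose $\lambda$ as in Proposition~\ref{p:red}.
Substitution in the optimality equation shows that the expected optimal cost,
before it is known whether the adjustment is free, is a constant minus
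$(1-q)W_\lambda$. By Theorem~\ref{t:stop}, it is optimal for discounted costs to
move to a maximizer $y$ of $\Psi_\lambda$ when the adjustment is free, and to
follow an $(s,y,S)$ policy otherwise.
\end{rem}

\begin{rem}\rm
The results of this paper concern stationary infinite-horizon problems in which
an adjustment has only a fixed cost. They do not cover additional costs
proportional to $|a|$. We do not know whether two-sided policies, with separate
targets for the two directions, are always optimal for quadratic holding costs
and equal fixed costs in that case.
\end{rem}

\end{document}
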